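\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rot}{rot}

\title{Isolated orders, faithful actions, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group. Mann and Rivas characterized the isolated circular orders on $G$ by a rigidity property of their dynamical realizations. We give a short proof, based on a single equivariant map that compares the realization with any other action. It yields the theorem as originally stated when $G$ is finitely presented or left-orderable. For arbitrary $G$, it yields the theorem with rigidity tested on actions that are faithful, or have left-orderable kernel.

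We also show that this restriction cannot be removed. There is a countable group with an isolated circular order whose dynamical realization is a limit of non-faithful actions, so the original statement is false in full generality.
\end{abstract}

\section{Introduction}

Let $G$ be a countable group. A \emph{circular order} on $G$ arranges its elements cyclically, in a way preserved by left multiplication. Each circular order $c$ is the order of an orbit of a preferred action $\rho$ of $G$ on the circle, its \emph{dynamical realization}, which comes with a basepoint $x_0$. The circular orders form a compact space $\CO(G)$, whose isolated points are the orders determined by finitely many of their values.

Mann and Rivas \cite{MR} showed how to recognize these points by perturbing $\rho$ in $\Hom(G,\Homeo_+(S^1))$. Their work builds on that of Navas \cite{Navas} for left orders, where one direction was also made explicit by Alonso, Brum and Rivas \cite{ABR}. The purpose of this paper is to simplify their proof and to settle the generality in which the theorem holds.

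\subsection*{Statement of results.}

Say that an action $\sigma$ \emph{collapses to} $\rho$ if there is a continuous, degree 1 monotone map $h:S^1\to S^1$ with $h(x_0)=x_0$ and $\rho(g)\circ h=h\circ\sigma(g)$ for all $g\in G$.

\begin{theorem}\label{main}
Let $c$ be a circular order on a countable group $G$, with dynamical realization $\rho$. The following are equivalent.
\begin{enumerate}[nosep,label=\roman*)]
\item The order $c$ is isolated.
\item Every action close enough to $\rho$ whose kernel is left-orderable collapses to $\rho$.
\item Every faithful action close enough to $\rho$ collapses to $\rho$.
\end{enumerate}
If $G$ is finitely presented or left-orderable, they are also equivalent to:
\begin{enumerate}[nosep,label=\roman*),start=4]
\item Every action close enough to $\rho$ collapses to $\rho$.
\end{enumerate}
\end{theorem}

Theorem 1.2 of \cite{MR} asserts that i) and iv) are equivalent for every countable group. The implication iv) $\Rightarrow$ i) is contained in Theorem \ref{main}, which assumes less. For the converse, the argument of \cite{MR} puts two left orders on the stabilizer of $x_0$ under a nearby action. This requires the kernel of that action to be left-orderable, so what the argument establishes is i) $\Rightarrow$ ii). We do not prove i) $\Rightarrow$ iv) for all countable groups, because it is false.

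\begin{theorem}\label{example}
There is a countable group with an isolated circular order whose dynamical realization $\rho$ is a limit of non-faithful actions. None of these actions collapses to $\rho$.
\end{theorem}

The applications to free groups in \cite{MR} are unaffected. The version of Theorem \ref{main} for left orders is Theorem \ref{linear}.

\paragraph{Comparison with earlier work.}
The proof in \cite{MR} has two substantial ingredients. One constructs the collapsing map, by extending first along sequences of orbit points and then over gaps \cite[Proposition 3.8]{MR}. The other is the continuity of dynamical realization \cite[Lemma 3.12]{MR}. It treats dense and non-dense orbits separately, and in the second case needs a Cantor set argument and a correcting conjugacy.

Here both come from one map $k$, defined on a dense invariant subset of the circle (Lemma \ref{compare}). Inverting $k$ gives the collapsing map, and restricting $k$ to a finite set gives continuity. Matching gaps equivariantly is an idea from \cite[Lemma 3.12]{MR}; the simplification comes from doing this once, before any limit or estimate. The use of order completion is as in \cite{ABR,MR}.

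Theorem \ref{main} is proved in Section \ref{proof sec}. The longer Section \ref{example sec} is devoted to Theorem \ref{example} and is not needed for that proof.

\section{Background material}

We write $S^1=\R/\Z$, and read arcs such as $[x,y)$ counterclockwise. All actions preserve orientation, and actions converge when each group element converges uniformly. A map of $S^1$ is \emph{degree 1 monotone} if it has a non-decreasing lift to $\R$ commuting with $x\mapsto x+1$. We ignore the trivial group, for which there is nothing to prove.

A circular order is a left-invariant cocycle $c:G^3\to\{0,\pm1\}$ that vanishes exactly on triples with a repeated entry. Its basic neighborhoods consist of the orders that agree with it on a finite subset of $G$. We say that an action $\sigma$ \emph{induces $c$ on} $E\subset G$ if the points $\sigma(g)x_0$, $g\in E$, are distinct and cyclically ordered according to $c$. For finite $E$ this is an open condition on $\sigma$.

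\paragraph{Dynamical realization.}
Enumerate $G$, place the first two elements at distinct points of $S^1$, and place each later element at the midpoint of the complementary arc prescribed by $c$. Left multiplication extends from these points to an action on $S^1$; see \cite{Calegari,Ghys,MR}. A dynamical realization $\rho$ is a conjugate of this action in $\Homeo_+(S^1)$, and its basepoint is the position of $\id$. We give all realizations the same basepoint $x_0$. A \emph{gap} is a component of the complement of $\overline{\rho(G)x_0}$.

Apart from the fact that $\rho$ induces $c$, we need only the following property, called tightness by Matsumoto \cite{Matsumoto}.

\begin{fact}\label{tight}
Both endpoints of every gap lie in $\rho(G)x_0$.
\end{fact}

\begin{proof}
At each stage of the construction, the gap lies in an arc between two consecutive placed points. This arc is halved whenever it changes, so it changes only finitely often. The final arc is the gap.
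\end{proof}

\begin{fact}\label{invert}
Let $X\subset S^1$ be dense, and let $k:X\to S^1$ be an injection preserving cyclic order. There is a unique continuous, degree 1 monotone map $h$ with $h\circ k=\id_X$.
\end{fact}

\begin{proof}
Cut the two circles at a point of $X$ and at its image, so that $k$ is an increasing map from a dense subset of $[0,1)$ to $[0,1)$. By density, the only candidate is $h(y)=\sup\{x\in X:k(x)\le y\}$. This map of $[0,1]$ is non-decreasing with dense image, hence continuous.
\end{proof}

\paragraph{Order completion.}
Let $\sigma$ be an action and $K\subset G$ the stabilizer of $x_0$. A left order $<$ on $K$ gives a circular order $c_<$ on $G$, as in \cite[Theorem 2.2.14]{Calegari}. Arrange the cosets $gK$ cyclically like the points $\sigma(g)x_0$, and within $gK$ put $ga$ before $gb$ when $a<b$. Both rules are independent of coset representatives and invariant under left multiplication.

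Recall that subgroups of $\Homeo_+(\R)$ are left-orderable, and that left-orderability is closed under extensions. Since $K/\ker\sigma$ acts faithfully on $S^1\setminus\{x_0\}$, the group $K$ is left-orderable if and only if $\ker\sigma$ is.

\section{A short proof of the characterization}\label{proof sec}

\subsection{Comparing an action with the dynamical realization}

Fix $c$ and $\rho$. If there are no gaps, put $s=\id$ and $I=\{x_0\}$. Otherwise, by Fact \ref{tight}, some gap has the form $(x_0,\rho(s)x_0)$, and we put $I=[x_0,\rho(s)x_0)$. In either case $\rho(g)I$ meets the orbit of $x_0$ only in its initial point, so these sets are pairwise disjoint. Their union $X$ contains the orbit and, by Fact \ref{tight}, every gap. Thus $X$ is dense.

\begin{lemma}\label{compare}
Let $\sigma$ be an action under which $x_0$ has trivial stabilizer. There is a map $k:X\to S^1$ fixing $x_0$, with $k\circ\rho(g)=\sigma(g)\circ k$ for all $g$, and with the following property. If $E\subset G$ and $\sigma$ induces $c$ on $E\cup Es$, then $k$ is injective and preserves cyclic order on $\rho(E)I$.
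\end{lemma}

\begin{proof}
Put $k(x_0)=x_0$ and, if $I$ is an arc, let $k$ map it onto $[x_0,\sigma(s)x_0)$ by an increasing homeomorphism. Extend by $k(\rho(g)x)=\sigma(g)k(x)$.

For $g\in E$, no point of $\rho(E)x_0$ lies strictly between $\rho(g)x_0$ and $\rho(gs)x_0$. By hypothesis the same is true for $\sigma$. So the sets $\sigma(g)k(I)$, $g\in E$, are pairwise disjoint, and are arranged like their initial points, that is, according to $c$. Finally, $k$ is increasing on each $\rho(g)I$.
\end{proof}

\begin{proposition}[Collapsing]\label{collapse}
An action $\sigma$ collapses to $\rho$ if and only if it induces $c$ on $G$.
\end{proposition}

\begin{proof}
A collapsing map is monotone and sends $\sigma(g)x_0$ to $\rho(g)x_0$, which gives one direction. For the other, take $E=G$ in Lemma \ref{compare}, and let $h$ be the left inverse of $k$ from Fact \ref{invert}. It fixes $x_0$. Each $\rho(g)^{-1}h\,\sigma(g)$ is also a left inverse of $k$, so equals $h$ by uniqueness.
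\end{proof}

\begin{proposition}[Continuity]\label{continuity}
Let $U$ be a neighborhood of $\rho$. Every order close enough to $c$ has a dynamical realization in $U$ with basepoint $x_0$.
\end{proposition}

\begin{proof}
We may assume that $U$ consists of the actions $\epsilon$-close to $\rho$ on a finite set $F\subset G$. As $X$ is dense, it has a finite subset $Y\ni x_0$ cutting $S^1$ into arcs $J$ so short that $\rho(g)J$ has length less than $\epsilon$ for all $g\in F$. Choose a finite set $E$ with $Y\cup\rho(F)Y\subset\rho(E)I$.

Let $\sigma$ be a dynamical realization of an order that agrees with $c$ on $E\cup Es$. By Lemma \ref{compare}, some $\varphi\in\Homeo_+(S^1)$ agrees with $k$ on the finite set $Y\cup\rho(F)Y$. For $g\in F$, the maps $\varphi^{-1}\sigma(g)\varphi$ and $\rho(g)$ then agree on $Y$, so both send each $J$ onto the same short arc. Hence $\varphi^{-1}\sigma\varphi\in U$, and $\varphi$ fixes $x_0$.
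\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent i) $\Rightarrow$ ii). Let $F$ be a finite set such that $c$ is the only order with its values on $F$. Every $\sigma$ close to $\rho$ induces $c$ on $F$. If $\ker\sigma$ is left-orderable, so is the stabilizer $K$ of $x_0$. Every completion $c_<$ agrees with $c$ on $F$, so equals $c$. But if $a\in K$ were nontrivial, reversing $<$ would change $c_<(\id,a,a^2)$. Thus $K$ is trivial and $\sigma$ induces $c$ on $G$. Now apply Proposition \ref{collapse}.

\medskip\noindent ii) $\Rightarrow$ iii) is immediate.

\medskip\noindent iii) $\Rightarrow$ i). By Proposition \ref{continuity}, an order $c'$ close to $c$ has a dynamical realization close to $\rho$. This action is faithful, so it collapses to $\rho$, and $c'=c$ by Proposition \ref{collapse}.

\medskip
Condition iv) always implies iii). It follows from ii) whenever all actions near $\rho$ have left-orderable kernel, which is clear if $G$ is left-orderable.

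Suppose instead that $G$ is finitely presented. Lift the images of the generators under $\rho$ to $\R$, and for $\sigma$ near $\rho$ choose nearby lifts. This gives actions $\tilde\rho$ and $\tilde\sigma$ of a free group on $\R$. Each of the finitely many relators acts by an integer translation, the same one for both actions if $\sigma$ is close enough. Integer translations commute with all lifts, so $\tilde\rho$ and $\tilde\sigma$ agree on every word that is trivial in $G$. If a word $w$ represents $g\in\ker\sigma$, then $\tilde\sigma(w)$ is an integer translation. Hence $g\mapsto\tilde\rho(w)\tilde\sigma(w)^{-1}$ is a well defined homomorphism $\ker\sigma\to\Homeo_+(\R)$. It lifts $\rho$, so it is injective, and $\ker\sigma$ is left-orderable. \qed

\section{An isolated order with non-faithful perturbations}\label{example sec}

We now prove Theorem \ref{example}. We build a rigid group $A$ of circle homeomorphisms together with infinitely many involutions, each commuting with a conjugate of an irrational rotation in $A$. In a faithful action this determines the involutions, yet any one of them can be killed without affecting the other generators.

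Forcing rotation numbers by relations goes back at least to Calegari \cite{forcing}. Making an amalgam act faithfully by conjugating one factor with a generic element of a centralizer is also a known device; see \cite{KKM,Moon}.

We use the classical theory of the rotation number \cite{Ghys,KH}. It is invariant under semi-conjugacy, additive on commuting maps, and zero exactly when there is a fixed point. A homeomorphism of order $q$ has rotation number of order $q$ in $\R/\Z$. Rational rotation number holds on a set containing an open dense subset of $\Homeo_+(S^1)$. If the rotation number is irrational, there is a unique minimal set, and every orbit accumulates on it. \emph{Generic} means outside a meager set.

\subsection{Construction of the group}

Let $\Theta=\Q/\Z$ act by rotations $R_\theta$. Call $g$ \emph{regular} if $\rot(R_\theta g)$ is rational for all $\theta\in\Theta$.

Fix a homeomorphism $u$ that has a unique fixed point $p$ and moves all other points clockwise by less than $1/2$. Call a countable group $\Gamma\subset\Homeo_+(S^1)$ \emph{thin} if the stabilizer of $p$ in $\Gamma$ is $\langle u\rangle$ and nontrivial elements have nowhere dense fixed sets. The second condition follows from the first when $\Gamma p$ is dense, since a nontrivial element fixing a point of $\Gamma p$ has no other fixed point.

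\begin{lemma}[General position]\label{generic}
Let $\Gamma$ be thin. Let $C\subset\Gamma$ be trivial, or generated by an element of infinite order with rational rotation number, and suppose that $C$ acts freely on $\Gamma p$. Let $Z$ be the centralizer of $C$ in $\Homeo_+(S^1)$.
\begin{enumerate}[nosep,label=\alph*)]
\item Let $K\supset C$ be a countable subgroup of $\Homeo_+(S^1)$ whose nontrivial elements have nowhere dense fixed sets. For generic $\varphi\in Z$, we have $\langle\Gamma,\varphi K\varphi^{-1}\rangle=\Gamma*_CK$.
\item For generic $\varphi\in\Homeo_+(S^1)$, we have $\langle\Gamma,\varphi\rangle=\Gamma*\Z$.
\end{enumerate}
In both cases the stabilizer of $p$ in the new group is $\langle u\rangle$.
\end{lemma}

\begin{proof}
In case b) take $C$ and $K$ trivial. The points with trivial stabilizer in $C$ form an open dense set $\Omega\supset\Gamma p$, on which $C$ acts properly discontinuously. It suffices to show that, generically, no element of the abstract product outside $\Gamma$ fixes $p$. By normal forms, such an element acts as
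$$w_\varphi=g_m\varphi^{\epsilon_m}\cdots g_1\varphi^{\epsilon_1}g_0,\qquad m\ge1,\quad \epsilon_i=\pm1,$$
where $g_0\in\Gamma$, $g_i\in\Gamma\cup K$, and $g_i\notin C$ whenever $\epsilon_{i+1}=-\epsilon_i$. Since $Z$ is a Polish group, we need only show that the open condition $w_\varphi(p)\neq p$ is dense in $Z$.

Put $x_1=g_0(p)$, $y_i=\varphi^{\epsilon_i}(x_i)$ and $x_{i+1}=g_i(y_i)$. Call step $i$ \emph{fresh} if $x_i\in\Omega$ and, for each $j<i$, the orbit $Cx_i$ avoids $x_j$ when $\epsilon_j=\epsilon_i$, and avoids $y_j$ when $\epsilon_j=-\epsilon_i$. Step 1 is fresh.

Suppose that step $i$ is fresh. Replace $\varphi^{\epsilon_i}$ by $\psi\varphi^{\epsilon_i}$, where $\psi\in Z$ is close to the identity and supported in the $C$-translates of a small interval around $y_i$. In this way we can move $y_i$ to any nearby point without changing the earlier steps. Choose that point so that $x_{i+1}=g_i(y_i)$ lies in $\Omega$, avoids the countable set $\{p\}\cup C\{x_1,y_1,\dots,x_i\}$, and, if $\epsilon_{i+1}=-\epsilon_i$, is not in $Cy_i$. These conditions exclude only a meager set; for the last one, note that each element of $Cg_i$ is nontrivial and so has nowhere dense fixed set. If $i<m$, step $i+1$ is now fresh. After $m$ arbitrarily small perturbations, $w_\varphi(p)=x_{m+1}\ne p$.
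\end{proof}

\begin{lemma}[Forcing]\label{force}
Let $w$ have infinite order, rotation number of finite order $q$, and a nowhere dense set of periodic points. Then $w$ lies in a countable group $K\subset\Homeo_+(S^1)$ whose nontrivial elements have nowhere dense fixed sets, and in which
\begin{equation}\label{relations}
w=\tau v=v\tau,\qquad \tau\text{ has order }q,\qquad v\text{ is conjugate to }v^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of non-periodic points. Each component of $\Omega$ has period exactly $q$ under $w$. So there is a function $\xi:\Omega\to\R$, a homeomorphism on each component, with $\xi\circ w=\xi+1$. Define $v$ and $a$ to fix the periodic points, preserve each component, and satisfy $\xi\circ v=\xi+1$ and $\xi\circ a=2\xi$. Then $ava^{-1}=v^2$.

The map $\tau=wv^{-1}$ preserves $\xi$ and permutes the components as $w$ does. Hence it has order $q$ and commutes with $v$ and $a$. A nontrivial element of $K=\langle\tau,v,a\rangle$ either moves every component, or acts on each by a nontrivial affine map of $\xi$. So it has at most one fixed point in each component.
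\end{proof}

\begin{proposition}\label{group}
For a suitable choice of $u$, there is a thin group $G$, generated by a subgroup $A\supset\Theta\cup\{u\}$ and involutions $t_1,t_2,\dots$, with these properties.
\begin{enumerate}[nosep,label=(\arabic*)]
\item Each $t_n$ commutes with some $b_n\in A$ that is topologically conjugate to an irrational rotation.
\item For each $n$, some endomorphism $\pi_n$ of $G$ kills $t_n$ and fixes all other $t_j$ and every element of $A$.
\item Every $w\in A$ of infinite order with rational rotation number either is conjugate in $G$ to a power of $u$, or satisfies \eqref{relations} in $A$, with $q$ the order of $\rot(w)$.
\item For each $g\in A$, there are $y\in A\setminus\Theta$ arbitrarily close to the identity such that $y$ and $gy$ are regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{generic}a) with $\Gamma=\langle u\rangle$, $K=\Theta$, $C$ trivial and $\varphi$ close to the identity. After replacing $u$ by $\varphi^{-1}u\varphi$, we have a thin group $\langle u\rangle*\Theta$. From now on the orbit of $p$ is dense, so Lemma \ref{generic} produces thin groups. Adjoin successively, as free factors, conjugates $\langle b_n\rangle\times\langle t_n\rangle$ of the group generated by an irrational rotation and $R_{1/2}$. The result satisfies (1) and (2), with $A=\langle u,\Theta,b_1,b_2,\dots\rangle$.

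A pair $A\subset G$ satisfying (1) and (2) can be enlarged in two ways.
\begin{itemize}
\item Let $w\in A$ have infinite order and rational rotation number, and not be conjugate in $G$ to a power of $u$. Then $\langle w\rangle$ acts freely on $Gp$: a point of $Gp$ fixed by a nontrivial power of $w$ would be the only fixed point of that power, and so would be fixed by $w$. Use Lemma \ref{generic}a) to amalgamate $G$ along $\langle w\rangle$ with the group of Lemma \ref{force}, and add the new factor to $A$.
\item Use Lemma \ref{generic}b) to add a free generator $y$ to $G$ and to $A$. We can take $y$ as close to the identity as we like, and generic enough that $gy$ is regular for every $g$ in the old group $A$.
\end{itemize}
In both cases $\pi_n$ extends by the identity on the new factor. Thinness, (1) and (2) pass to increasing unions. Each stage presents countably many instances of (3) and (4), so we can list the steps in such a way that every instance is eventually treated. Take the union.
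\end{proof}

\subsection{Rigidity of faithful actions}

\begin{proposition}\label{rigid}
Let $\sigma$ be a faithful action of the group $G$ of Proposition \ref{group}. Suppose that $\sigma(u)$ has a fixed point and that $\rot\sigma(R_{1/3})=1/3$. Then there is a continuous, degree 1 monotone map $f$ with $f\circ\sigma(g)=g\circ f$ for all $g\in G$.
\end{proposition}

\begin{proof}
If $w\in A$ has rational rotation number, then $\sigma(w)$ has a fixed point exactly when $w$ does. This is clear if $w$ has finite order or is conjugate to a power of $u$. Otherwise \eqref{relations} holds, so $\rot\sigma(v)=0$, and $\rot\sigma(w)=\rot\sigma(\tau)$ has order $q$.

The map $\alpha(\theta)=\rot\sigma(R_\theta)$ is an automorphism of $\Q/\Z$. The infinite abelian group $\sigma(\Theta)$ acts freely, so it preserves a probability measure without atoms. Let $\kappa:\R\to\R$ be the lifted distribution function, which is continuous, non-decreasing and commutes with $x\mapsto x+1$. For $r\in\Q$ there is a unique lift $S_r$ of an element of $\sigma(\Theta)$ with $\kappa\circ S_r=\kappa+r$. These maps increase pointwise with $r$.

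For a lift $P$ of an element of $\sigma(A)$, let $D_\sigma(P)$ be the range of the periodic function $\kappa\circ P-\kappa$. It is a compact interval of length at most 1; let $L_\sigma(P)$ be its maximum. Define $D(\tilde g)$ and $L(\tilde g)$ in the same way for lifts of elements $g\in A$, with the identity in place of $\kappa$ and translations $T_r$ in place of $S_r$. The interval $D(\tilde g)$ has length less than 1.

If $S_r^{-1}P$ has a fixed point then $r\in D_\sigma(P)$. The converse holds for $r$ in the interior of $D_\sigma(P)$, by the intermediate value theorem. So if $g\in A$ is regular and $P$ lifts $\sigma(g)$, the first paragraph applied to $R_\theta^{-1}g$ gives, modulo 1,
\begin{equation}\label{arcs}
\alpha(\theta)\in\operatorname{int}D_\sigma(P)\ \Longrightarrow\ \theta\in D(\tilde g)\ \Longrightarrow\ \alpha(\theta)\in D_\sigma(P)\qquad(\theta\in\Theta).
\end{equation}

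\noindent\textit{Step 1: $\alpha$ is the identity.}
Given $N\ge2$, use (4) to find a regular $y\notin\Theta$ with $D(\tilde y)$ of length less than $1/N$. This length is positive, since a regular rotation lies in $\Theta$. Let $Y$ lift $\sigma(y)$. Then $D_\sigma(Y)$ has length at most $1/N$. Otherwise its interior would contain rationals $r$ and $r+1/N$, and by \eqref{arcs} two points of $D(\tilde y)$ would differ by an element of order $N$ in $\R/\Z$.

Thus $\alpha$ sends the rational points of $D(\tilde y)$ into an arc of length $1/N$. Taking differences, it sends a neighborhood of $0$ into $[-1/N,1/N]$. So $\alpha$ is continuous, and hence is multiplication by an integer. Since it is injective and fixes $1/3$, it is the identity.

\medskip\noindent\textit{Step 2: $L_\sigma(P)\equiv L(\tilde g)$ modulo 1 whenever $g\in A$ and $P$ lifts $\sigma(g)$.}
If $g$ is regular, then $D_\sigma(P)$ is an integer translate of $D(\tilde g)$. This is clear for $g\in\Theta$, and otherwise follows from \eqref{arcs} and Step 1 by taking closures.

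For general $g$, take $y$ as in (4) with $D(\tilde y)\subset[-\epsilon,\epsilon]$, and lift $\sigma(y)$ to $Y$ with $D_\sigma(Y)=D(\tilde y)$. Composing on the right with $Y$ or $\tilde y$ changes $L_\sigma$ or $L$ by at most $\epsilon$. As $gy$ is regular, the congruence holds up to $2\epsilon$, for every $\epsilon>0$.

\medskip\noindent\textit{Step 3: matching the lifts.}
For each lift $\tilde g$ of an element $g\in A$, let $\iota(\tilde g)$ be the lift of $\sigma(g)$ with $L_\sigma(\iota(\tilde g))=L(\tilde g)$. We claim that $\iota$ is a homomorphism. Put $P_i=\iota(\tilde g_i)$ and
$$m(r)=L_\sigma(P_1S_rP_2)-L(\tilde g_1T_r\tilde g_2),\qquad r\in\Q.$$
This is an integer by Step 2. The first term is non-decreasing in $r$ and the second is uniformly continuous, so $m$ is non-decreasing. It is also periodic, hence constant. Next,
\begin{equation}\label{sup}
\sup_{r\in\Q}\big(L_\sigma(P_1S_rP_2)-r\big)=L_\sigma(P_1)+L_\sigma(P_2).
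\end{equation}
The inequality $\le$ is immediate. For the other, let $\kappa P_i-\kappa$ attain its maximum at $z_i$, and choose $r$ with $0<r+\kappa P_2(z_2)-\kappa(z_1)<\epsilon$. Then $S_rP_2(z_2)>z_1$, so
$$\kappa P_1S_rP_2(z_2)\ \ge\ \kappa(z_1)+L_\sigma(P_1)\ >\ \kappa(z_2)+r-\epsilon+L_\sigma(P_2)+L_\sigma(P_1).$$
Formula \eqref{sup} holds equally for $L$, with the same right-hand side. So $m=0$, and the case $r=0$ proves the claim.

\medskip\noindent\textit{Step 4: the semi-conjugacy for $A$.}
This is Ghys's argument for actions with the same bounded Euler class \cite{Ghys}. Both $\tilde g(0)$ and $\kappa(\iota(\tilde g)(0))-\kappa(0)$ lie in $[L(\tilde g)-1,L(\tilde g)]$, so $\iota(\tilde g)(0)-\tilde g(0)$ is bounded. Therefore
$$\tilde f(x)=\sup\{\tilde g(0):\iota(\tilde g)(0)\le x\}$$
is finite and non-decreasing, and $\tilde f\circ\iota(\tilde g)=\tilde g\circ\tilde f$. Its image is invariant under rational translations, so it is continuous. Since $\iota(T_1)=T_1$, it descends to a degree 1 monotone map $f$, equivariant for $A$.

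\medskip\noindent\textit{Step 5: the involutions.}
Choose a coordinate on the target of $f$ in which $b_n$ is a rotation. Then $t_n$, which commutes with it, is the half turn. The continuous function $f\circ\sigma(t_n)-f$ is invariant under $\sigma(b_n)$, which has irrational rotation number. It is therefore constant, and its value is $\rot\sigma(t_n)=1/2$. So $f\circ\sigma(t_n)=t_n\circ f$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}

Let $c$ be the completion of the orbit $Gp$ by the left order on $\langle u\rangle$ with $u>\id$. Write $R=R_{1/2}$. In $c$, the elements $\id,u,uR,R$ occur in this cyclic order. Suppose that $c'$ agrees with $c$ on $\{\id,u,uR,R,R_{1/3},R_{2/3}\}$, and let $\sigma$ be its dynamical realization. Then $\sigma(u)$ maps the arc $[x_0,\sigma(R)x_0]$ into itself, so has a fixed point, and $\rot\sigma(R_{1/3})=1/3$. Let $f$ be given by Proposition \ref{rigid}.

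If $z\ne p$, then $(z,uz,Rz)$ is a negatively oriented triple of distinct points. Since $c'(\id,u,R)=1$, we must have $f(x_0)=p$. So the cosets $g\langle u\rangle$ occupy the disjoint arcs $f^{-1}(gp)$, which means that $c'$ is a completion of the orbit $Gp$. The equality $c'(\id,u,R)=1$ says that it is the one with $u>\id$. Hence $c'=c$, and $c$ is isolated.

Let $\rho$ be the dynamical realization of $c$. Each $g\in G$ is a word in $A$ and finitely many $t_j$, so $\pi_n(g)=g$ for all large $n$. Thus $\rho\circ\pi_n\to\rho$. But $t_n$ acts trivially under $\rho\circ\pi_n$, so by Proposition \ref{collapse} this action does not collapse to $\rho$. \qed

\section{The case of linear orders}

For left orders, no condition on kernels is needed, but global fixed points must be excluded, as they are in \cite{ABR,Navas}. This condition is missing from \cite[Theorem 3.11]{MR}. To see that it is necessary, note that both orders on $\Z$ are isolated, while a translation of $\R$ is a compact-open limit of homeomorphisms with fixed points.

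\begin{theorem}\label{linear}
Let $\rho$ be the dynamical realization on $\R$ of a left order on a countable group, with basepoint $x_0$. The order is isolated if and only if, for every action $\sigma$ close enough to $\rho$ and without global fixed points, there is a continuous non-decreasing surjection $h:\R\to\R$ fixing $x_0$ with $\rho(g)\circ h=h\circ\sigma(g)$ for all $g$.
\end{theorem}

\begin{proof}
Repeat Section \ref{proof sec} with linear order in place of cyclic order. The realization is again built from midpoints, with new extreme elements placed one unit further out. So the orbit of $x_0$ is unbounded in both directions, there is no global fixed point, and Fact \ref{tight} holds.

To define $k$, require that $\sigma$ induce the given order on $\{\id,s\}$, and add these two elements to the finite set in Proposition \ref{continuity}. In that proposition, choose $Y$ with convex hull containing the compact set on which we compare actions. In Proposition \ref{collapse}, the supremum defining $h$ is finite because $\sigma$ has no global fixed point, so that $k(X)$ is unbounded in both directions. Finally, the stabilizer of $x_0$ is a subgroup of a left-orderable group, so order completion always applies, and it produces left orders.
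\end{proof}

\section{Further questions}

The group of Theorem \ref{example} is infinitely generated, and its construction depends on torsion.

\begin{question}
Are conditions i) and iv) of Theorem \ref{main} equivalent for all finitely generated groups? For all torsion-free countable groups?
\end{question}

\end{document}
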